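\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\m}{^{-1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\du}[1]{#1^\sharp}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\jump}{jump}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cycles of reduced numbers]{Purely periodic continued fractions\\ and cycles of reduced numbers}
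\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Panti's extension of the Galois theorem to Gauss-type maps defined by codes in the extended modular group. The reduced numbers of a given discriminant form a finite graph, and one identity between paths shows that this graph is a disjoint union of cycles. Periodicity, uniqueness and duality are read off the cycles, both for slow maps and for their jump accelerations. No transducer and no bound on the number of expansions of a point are needed, and the code need not be finite or maximal. We also correct the choice of the return set in the accelerated case.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11A55, 37E15}

\maketitle

\section{Introduction}\label{sec:intro}

The first paper of Galois~\cite{galois} shows that a quadratic irrational $\omega\in(0,1)$ is purely periodic under the Gauss map exactly when its conjugate $\omega'$ lies below $-1$, and that conjugation reverses the period. Analogues have been found for many other algorithms, such as the Even and Odd ones~\cite{kraaikamp-lopes}, \cite{boca-merriman}. Building on~\cite{panti22}, Panti~\cite{panti24} brought these results under one statement. He describes an algorithm by a code of nonnegative matrices, whose elements are the edges of a graph on finitely many nodes. Once an interval is chosen for each node $i$, the code determines a multivalued map $F$ on a union of sets $H_i$, and a dual map $\du F$ on a union of sets $K_i$. With the terminology of~\S\ref{sec:maps}, his main theorem can be summarized as follows.

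\begin{theorem}[Panti]\label{thm:intro}
Consider a geometric realization of an abstract continued fraction. An irrational $\omega$ has a purely periodic $F$-orbit if and only if it is quadratic and $(\omega,\omega')\in H_i\times K_i$ for some~$i$. In that case $\omega$ has only one $F$-orbit, $\omega'$ has only one $\du F$-orbit, and the second is the conjugate of the first, run backwards. The same relation holds between a jump acceleration of $F$ and a suitable first-return map of~$\du F$.
\end{theorem}

The full statements are \cite[Theorems~5.1 and~6.3]{panti24}, and correspond to Theorems~\ref{thm:slow} and~\ref{thm:fast} below. The difficulty is that both maps are multivalued. There are finitely many reduced numbers of each discriminant, as in the classical case, but it is no longer evident that $F$ permutes them. The proof in~\cite{panti24}, the only one we know in this generality, passes from numbers to their infinite expansions and has three steps.
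\begin{itemize}
\item[(a)] A nondeterministic transducer, extending the one in~\cite{panti18}, shows that the number of expansions of a point is bounded.
\item[(b)] A separate argument shows that a point with a purely periodic expansion has no other.
\item[(c)] The two-sided shift permutes the pairs of expansions of reduced numbers and their conjugates. By (a) its orbits are finite, and by (b) the conclusion descends to numbers.
\end{itemize}

We work with the numbers themselves, and regard them as the vertices of a finite graph. A path in this graph is determined by its endpoints and by an additive integer weight~$\ell$. Hence, if a path $v$ leads from a closed path $u$ to a closed path $w$, then
\begin{equation}\label{eq:key}
u^{\ell(w)}\,v=v\,w^{\ell(u)}.
\end{equation}
So $v$ never leaves $u$, and it follows that the graph is a disjoint union of cycles. This replaces (a), (b) and (c), for $F$ and $\du F$ at the same time. Unlike the transducer bound, it does not require a finite code.

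The ingredients have a history. The finiteness of the set of reduced numbers goes back to Lagrange and Gauss. Moving a period from one end of a word to the other is the device of Devolder, Latteux, Litovsky and Staiger~\cite[Lemma~1.4]{devolder}, who characterize codes through factorizations of periodic words; Panti adapts it to prove~(b). Two cycles joined by a path are also the standard source of unbounded ambiguity in automata~\cite{weber-seidl}. Our contribution is the observation that this device, when applied in the graph of reduced numbers, gives periodicity as well as uniqueness, so that (a) and (c) can be dropped. The lifting of orbits and the reading of jumps along a period follow~\cite{panti24}, but our proofs use no result of that paper. We neither need nor reprove its Open Set Condition theorem, or the bound~(a).

One assertion of~\cite{panti24} has to be amended. The last sentence of its Theorem~6.3 takes as return set a union $\bigcup_iR_i$, and with this choice it can fail (Example~\ref{ex:counter}). We prove that it holds when returns are counted node by node, and also after deleting an explicit countable set from the union, and we determine exactly when it holds as printed. All other assertions of the two theorems are proved as stated, under weaker hypotheses.

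In~\S\ref{sec:maps} we recall the definitions and state the cycle theorem, Theorem~\ref{thm:cycles}. We give two examples in~\S\ref{sec:examples}, and prove the cycle theorem in~\S\ref{sec:proof}. The slow part of Theorem~\ref{thm:intro} is deduced in~\S\ref{sec:galois}, and the fast part in~\S\ref{sec:jump}.

\section{Gauss-type maps and their graph}\label{sec:maps}

We restate the definitions of~\cite[\S2]{panti24} in terms of a single graph. Let
\[
\Sigma=\langle\, l,n,f \mid fl=nf,\ fn=lf,\ ff=\epsilon\,\rangle,
\]
a monoid with identity $\epsilon$. Each $\sigma\in\Sigma$ has a normal form $z$ or $zf$, with $z$ a word in $l,n$. The length of $z$ is the \emph{weight} $\ell(\sigma)$, and $\ell(\sigma\tau)=\ell(\sigma)+\ell(\tau)$. The monoid acts on $\PP^1\Rbb$ by
\[
l(x)=\frac{x}{x+1},\qquad n(x)=x+1,\qquad f(x)=\frac1x,
\]
thus through nonnegative integer matrices of determinant $\pm1$. These three maps send $[0,\infty]$ into itself, and their inverses send $[-\infty,0]$ into itself. The point $\infty=-\infty$ is counted as rational.

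Fix a finite set of \emph{nodes}, and let $\Acal$ be a set of triples $i\sigma j$, called \emph{letters}, with $i,j$ nodes and $\sigma\in\Sigma$. Triples with matching nodes are multiplied by the rule $(i\sigma j)(j\tau k)=i\sigma\tau k$. The set $\Acal$ is a \emph{code} if distinct nonempty sequences of letters never have the same product. An \emph{abstract continued fraction} is a finite code for which the matrix with $ij$-entry $\sum_{i\sigma j\in\Acal}2^{-\ell(\sigma)}$ is irreducible and has spectral radius~$1$. From now on $\Acal$ is an arbitrary code.

For each node $i$ choose $I_i\in\PSL_2\Zbb$ or, equivalently, the unimodular interval $I_i[0,\infty]$. For a letter $a=i\sigma j$, let $B_a$ be the map $I_i\circ\sigma\circ I_j\m$.

\begin{definition}\label{def:graph}
The directed graph $\Gamma$ has as vertices all pairs $(i,x)$, with $i$ a node and $x\in\PP^1\Rbb$. For each letter $a=i\sigma j$ and each $x$ it has an edge, labeled $a$, from $(i,x)$ to $(j,B_a\m(x))$. The vertex $(i,x)$ is \emph{inner} if $x\in I_i[0,\infty]$, and \emph{outer} if $x\in I_i[-\infty,0]$. We let $\Hcal$ be the set of starting points of infinite paths of inner vertices, and $\Kcal$ the set of ending points of left-infinite paths of outer vertices.
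\end{definition}

We identify a set of vertices with the subgraph it induces. Predecessors of inner vertices are inner, and successors of outer vertices are outer. Therefore:
\begin{itemize}
\item[(H)] A vertex of $\Hcal$ has at least one successor, and all of its predecessors, in $\Hcal$.
\item[(K)] A vertex of $\Kcal$ has at least one predecessor, and all of its successors, in $\Kcal$.
\end{itemize}

Put $H_i=\set{x:(i,x)\in\Hcal}$ and $K_i=\set{x:(i,x)\in\Kcal}$. Thus $x\in H_{i_0}$ means that there are letters $a_t=i_t\sigma_ti_{t+1}$ with $x\in B_{a_0}\cdots B_{a_{t-1}}I_{i_t}[0,\infty]$ for every $t\ge0$, and dually for $K_{i_0}$. These are the attractors of~\cite{panti24}. If $\Acal$ is finite they are compact since, by K\"onig's lemma, each is an intersection of finite unions of closed intervals.

The multivalued map $\Fcal$ sends a vertex of $\Hcal$ to its successors in $\Hcal$, and its dual $\du\Fcal$ sends a vertex of $\Kcal$ to its predecessors in $\Kcal$. A \emph{symbolic orbit} under $\Fcal$ is the sequence of labels of an infinite path in $\Hcal$; one under $\du\Fcal$ is that of a left-infinite path in $\Kcal$, read backwards. If the sequence is purely periodic, its shortest repeating initial block is the \emph{symbolic period}.

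\begin{definition}\label{def:realization}
Write $y\in F(x)$ if $\Hcal$ contains an edge $(i,x)\to(j,y)$ for some $i,j$. The family $\set{I_i}$ is a \emph{realization} of $\Acal$ if, whenever $y\in F(x)$, such an edge exists for every $i$ with $x\in H_i$. Likewise, write $y\in\du F(x)$ if $\Kcal$ contains an edge $(j,y)\to(i,x)$. A realization is \emph{geometric} if, whenever $y\in\du F(x)$, such an edge exists for every $i$ with $x\in K_i$.
\end{definition}

An \emph{$F$-orbit} of $x$ is a sequence $x=x_0,x_1,\ldots$ with $x_{t+1}\in F(x_t)$, and similarly for other multivalued maps. Lifting an orbit one edge at a time gives the following.
\begin{itemize}
\item[(L)] In a realization, for any $i$ with $x\in H_i$, the $F$-orbits of $x$ are the projections of the infinite paths in $\Hcal$ starting at $(i,x)$. In a geometric realization, for any $i$ with $x\in K_i$, the $\du F$-orbits of $x$ are the projections, read backwards, of the left-infinite paths in $\Kcal$ ending at $(i,x)$.
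\end{itemize}

We call $s=(i,x)$ irrational, or quadratic, if $x$ is an irrational, or a quadratic irrational; both properties are constant along paths. If $s$ is quadratic we put $s'=(i,x')$. Since the maps $B_a$ have integer coefficients, conjugation turns a path $u$ of quadratic vertices into a path $u'$ with the same labels. We say that $s$ is \emph{reduced} if it is quadratic, $s\in\Hcal$ and $s'\in\Kcal$. Closed paths are understood to have at least one edge, and a \emph{cycle} is a closed path without repeated vertices.

\begin{theorem}\label{thm:cycles}
Let $s$ be an irrational vertex of $\Hcal$.
\begin{enumerate}
\item If $s$ lies on a closed path, then it is reduced.
\item If $s$ is reduced, then it lies on a cycle $C$ of reduced vertices. The only infinite path in $\Hcal$ starting at $s$ winds around $C$, and the only left-infinite path in $\Kcal$ ending at $s'$ winds around $C'$.
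\end{enumerate}
\end{theorem}

\section{Two examples}\label{sec:examples}

The proofs do not depend on this section. The first example is an infinite code, and the second will be needed for the correction in~\S\ref{sec:jump}.

\begin{example}\label{ex:gauss}
Take one node, $I_0=l$, and $\Acal=\set{0\,l^{k-1}nf\,0:k\ge1}$. The interval is $[0,1]$ and the maps $B_a$ are $x\mapsto1/(k+x)$, so $F$ is the Gauss map on the irrationals of $(0,1)$. An irrational $x<-1$ has a predecessor below $-1$, obtained for $k=\lfloor -x\rfloor$, and hence lies in $K_0$. A positive irrational has no outer predecessor, and one in $(-1,0)$ has only positive predecessors. Thus the irrationals in $K_0$ are those below $-1$, and Theorem~\ref{thm:cycles} is the theorem of Galois.
\end{example}

\begin{example}\label{ex:farey}
We cut the domain of the Farey map at $1/2$. Take two nodes and
\[
a=0l0,\qquad b=0n1,\qquad c=1nf0,\qquad d=1lf1.
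\]
Of the two letters leaving a node, one begins with $l$ and the other with $n$, so this is a code. All entries of its matrix are $1/2$, so it is an abstract continued fraction. Let $I_0=l^2$ and $I_1=ln$, with intervals $[0,1/2]$ and $[1/2,1]$. Then
\[
B_a(x)=B_b(x)=\frac{x}{x+1},\qquad B_c(x)=B_d(x)=\frac1{x+1}.
\]
It follows that $H_0=[0,1/2]$ and $H_1=[1/2,1]$. Both vertices over $1/2$ have $(1,1)$ as their only successor in $\Hcal$. So we have a realization, and $F$ is the Farey map.

The vertices $(0,x)$ and $(1,x)$ have the same two predecessors, $(0,x/(x+1))$ and $(1,1/(x+1))$. If $x\in[-\infty,0]$, one of these again lies over $[-\infty,0]$. If $0<x<\infty$, any two steps backwards end in $\set0\times(0,1/2)$ or in $\set1\times(1/2,1)$, hence at a vertex that is not outer. Therefore $K_0=K_1=[-\infty,0]$, and the realization is geometric.
\end{example}

\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:proof}

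The change of coordinates $(i,x)\mapsto(i,I_i\m(x))$ commutes with conjugation, so we may assume that every $I_i$ is the identity. An irrational vertex $(i,x)$ is now inner if $x>0$ and outer if $x<0$. If the labels of a path $u$ from $(i,x)$ to $(j,y)$ have product $i\sigma j$, then $x=\sigma(y)$; we put $\ell(u)=\ell(\sigma)$.

\begin{lemma}\label{lem:weight}
A nonempty finite path between irrational inner vertices is determined by its endpoints and its weight. In particular, a closed path at such a vertex has positive weight.
\end{lemma}

\begin{proof}
Let two paths of equal weight from $(i,x)$ to $(j,y)$ have products $i\sigma j$ and $i\tau j$, so that $\sigma(y)=\tau(y)$. The map $l$ sends positive numbers into $(0,1)$, and $n$ sends them into $(1,\infty)$. Hence, if the weight is positive, the normal forms of $\sigma$ and $\tau$ begin with the same generator, which we cancel. Repeating this, we arrive at two elements of $\set{\epsilon,f}$ that agree at $y$; they are equal because $y\ne1/y$. Thus $\sigma=\tau$. As $\Acal$ is a code, the two paths have the same labels, and so coincide. Finally, a closed path $u$ differs from $u^2$, whence $\ell(u)\ne2\ell(u)$.
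\end{proof}

We prove (1). Let $u$ be a closed path at $s=(i,x)$, with product $i\sigma i$, and write $\sigma(X)=(\alpha X+\beta)/(\gamma X+\delta)$ with nonnegative integer coefficients. This map is not the identity, because $\ell(\sigma)>0$. Hence $x$ is a root of the nonzero polynomial $\gamma X^2+(\delta-\alpha)X-\beta$. Since $x$ is irrational, $\beta\gamma\ne0$; so $x$ is quadratic and $xx'=-\beta/\gamma<0$. Thus $s'$ is outer, and so is every vertex that follows it on the closed path $u'$. The path $\cdots u'u'u'$ shows that $s'\in\Kcal$.

We prove (2). The discriminant of a quadratic irrational is that of its primitive integer polynomial $c_2X^2+c_1X+c_0$. It is invariant under $\GL_2\Zbb$, hence constant along paths. Let $Q$ be the set of reduced vertices with the same discriminant $\Delta$ as $s$. For these the two roots have opposite signs, so $c_0c_2<0$ and $\Delta=c_1^2+4\lvert c_0c_2\rvert$. Therefore $Q$ is finite.

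By (K), a successor in $\Hcal$ of a vertex of $Q$ lies in $Q$. By (H), a predecessor in $\Kcal$ of a vertex of $Q'=\set{r':r\in Q}$ lies in $Q'$. Hence every vertex of $Q$ has a successor and a predecessor in $Q$, and the paths considered in (2) remain in $Q$ and in $Q'$, respectively. It is then enough to show that the graph $Q$ is a disjoint union of cycles.

Let $u$ be a closed path in $Q$ based at $r$, and let $e$ be any edge of $Q$ leaving~$r$. Prolonging $e$ in the finite graph $Q$, we find a path $v$ that begins with $e$ and ends at the base of a closed path $w$. The paths
\[
u^{\ell(w)}\,v\qquad\text{and}\qquad v\,w^{\ell(u)}
\]
have the same endpoints and the same weight $\ell(u)\ell(w)+\ell(v)$. By Lemma~\ref{lem:weight} they are equal and $\ell(w)>0$, so $e$ is the first edge of $u$. Thus closed paths in $Q$ have no exit. But every vertex of $Q$ can be reached from a closed path, as one sees by walking backwards until a vertex repeats. Hence every vertex lies on a closed path and has exactly one outgoing edge, which means that $Q$ is a disjoint union of cycles.\qed

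\section{The Galois theorem}\label{sec:galois}

For abstract continued fractions, the following is~\cite[Theorem~5.1]{panti24}.

\begin{theorem}\label{thm:slow}
Let $\set{I_i}$ be a realization of the code $\Acal$. For an irrational $\omega\in\bigcup_iH_i$ the following are equivalent.
\begin{itemize}
\item[(i)] Some $F$-orbit of $\omega$ is purely periodic.
\item[(ii)] The $F$-orbit of $\omega$ is unique and purely periodic.
\item[(iii)] $\omega$ is quadratic, and there is a node $i$ with $\omega\in H_i$ and $\omega'\in K_i$.
\end{itemize}
For any $i$ as in \textup{(iii)}, the symbolic orbits of $(i,\omega)$ under $\Fcal$ and of $(i,\omega')$ under $\du\Fcal$ are unique and purely periodic, and their symbolic periods are the reverse of each other. If the realization is geometric, then $\omega'$ has a unique $\du F$-orbit. This is purely periodic, with the same least period $p$ as the $F$-orbit of $\omega$, and $(\du F)^t(\omega')=\bigl(F^{-t}(\omega)\bigr)'$ for all $t$ modulo~$p$.
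\end{theorem}

\begin{proof}
Assume (i), and lift the periodic orbit to a path in $\Hcal$ by (L). The path passes infinitely often over $\omega$, so it visits some vertex $(i,\omega)$ twice. By Theorem~\ref{thm:cycles}(1) this vertex is reduced, which is (iii).

Assume (iii), and let $C$ be the cycle through $(i,\omega)$ given by Theorem~\ref{thm:cycles}(2). By (L), the only $F$-orbit of $\omega$ is obtained by projecting $C$. This gives (ii), which trivially implies (i).

By Theorem~\ref{thm:cycles}(2) again, the two symbolic orbits are obtained by reading the labels of $C$ forwards and backwards. If the realization is geometric then, by (L), the only $\du F$-orbit of $\omega'$ is obtained by projecting $C'$ and reading it backwards. This is the stated identity, and the least periods agree because conjugation is injective.
\end{proof}

\begin{remark}
The two conditions in (iii) must hold at the same node, and the summary in \cite[Theorem~1.2]{panti24} is to be understood in this way. For instance, in the second example of~\cite[\S3]{panti24} the number $1-1/\sqrt2$ belongs only to $H_1$ and its conjugate only to $K_0$, so it is not purely periodic.
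\end{remark}

\section{Jump transformations and first returns}\label{sec:jump}

Fix a subset $\Jcal$ of $\Acal$. A \emph{jump} is a finite path in $\Hcal$ whose last edge, and no other, has its label in $\Jcal$. For irrational $x$ we write $y\in F_{\jump}(x)$ if a jump leads from a vertex over $x$ to a vertex over~$y$.

In~\cite[\S6]{panti24} the set $\Jcal$ is the complement of the set $\Pcal$ of letters $a$ of the form $il^ki$ or $in^ki$ with $B_a(0)=0$. For this choice $F_{\jump}$ is defined at every irrational of $\bigcup_iH_i$. Indeed, the letters of $\Pcal$ at a given node involve powers of the same generator, and iterating $l\m$ or $n\m$ eventually makes a positive irrational negative. What follows holds for any $\Jcal$.

Let $\Rcal\subseteq\Kcal$ be the set of ending points of the edges of $\Kcal$ with label in $\Jcal$. As in~\cite{panti24}, put
\[
R_i=\set{x:(i,x)\in\Rcal}=\bigcup_{b=j\sigma i\in\Jcal}B_b\m[K_j],
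\]
and let $R$ be the set of irrationals in $\bigcup_iR_i$. The first-return map $\du\Fcal_\Rcal$ follows an $\du\Fcal$-orbit until it next meets $\Rcal$, and $\du F_X$ is defined in the same way from $\du F$ and a set $X$ of numbers. Passing from $\Rcal$ to $R$ forgets the node, and this may create additional returns. To account for them we introduce the countable set
\[
Z=\set{\xi'\in R:\text{for some $j$, the vertex $(j,\xi)$ is reduced and $\xi'\notin R_j$}}.
\]

\begin{theorem}\label{thm:fast}
Let $\set{I_i}$ be a realization of the code $\Acal$ in which no irrational belongs to two of the sets $H_j$. For an irrational $\omega\in H_i$ the following are equivalent.
\begin{itemize}
\item[(i)] Some $F_{\jump}$-orbit of $\omega$ is purely periodic.
\item[(ii)] The $F_{\jump}$-orbit of $\omega$ is unique and purely periodic.
\item[(iii)] $\omega$ is quadratic and $\omega'\in R_i$.
\end{itemize}
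Assume these conditions. Extend the orbit periodically to $(\omega_t)_{t\in\Zbb}$, with $\omega_0=\omega$ and $\omega_t\in H_{i_t}$. Then:
\begin{enumerate}
\item The unique $\du\Fcal_\Rcal$-orbit of $(i,\omega')$ is $(i_{-t},\omega'_{-t})_{t\ge0}$.
\item If the realization is geometric, the unique $\du F_{R\setminus Z}$-orbit of $\omega'$ is $(\omega'_{-t})_{t\ge0}$. In particular, it is purely periodic with the same least period as $(\omega_t)$.
\item In \textup{(2)} one may replace $R\setminus Z$ with $R$ if and only if the $\du F$-orbit of $\omega'$ avoids~$Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $s=(i,\omega)$. Assume (i). At most one vertex of $\Hcal$ lies over each irrational, so the jumps along one period fit together into a closed path $u$ at $s$, with last label in $\Jcal$. By Theorem~\ref{thm:cycles}(1), $s$ is reduced. Then $u'$ lies in $\Kcal$ by (K), and its last edge shows that $s'\in\Rcal$. This is (iii).

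Assume (iii). Then $s$ is reduced; let $C$ be its cycle. Call a vertex $r$ of $C$ \emph{marked} if the edge of $C$ entering it has its label in $\Jcal$. By Theorem~\ref{thm:cycles}(2), the conjugate of that edge is the only edge of $\Kcal$ entering $r'$. Hence
\begin{equation}\label{eq:marked}
\text{$r$ is marked}\iff r'\in\Rcal,
\end{equation}
and in particular $s$ is marked. By the same theorem exactly one jump starts at a marked vertex, and it ends at the next marked vertex of $C$. This gives (ii), which trivially implies (i). By~\eqref{eq:marked}, $\du\Fcal_\Rcal$ takes the conjugate of a marked vertex to the conjugate of the previous marked vertex, and (1) follows.

In a geometric realization the only $\du F$-orbit of $\omega'$ is the projection of $C'$, read backwards. Let $(j,\xi)$ be a vertex of $C$. As $j$ is the only node with $\xi\in H_j$, we have $\xi'\in R\setminus Z$ if and only if $\xi'\in R_j$. Thus the orbit visits $R\setminus Z$ exactly when $C'$ visits $\Rcal$, and (2) follows from (1). Finally, the $\du F_R$-orbit of $\omega'$ runs through all points of the $\du F$-orbit that lie in $R$. It therefore equals the orbit in (2) exactly when none of these points lies in $Z$, which is (3).
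\end{proof}

For abstract continued fractions and $\Jcal=\Acal\setminus\Pcal$, the equivalence of (i)--(iii) is the first part of~\cite[Theorem~6.3]{panti24}. The second part of that theorem is (2) with $R$ in place of $R\setminus Z$. The set $Z$ is empty whenever $R\cap K_j\subseteq R_j$ for every $j$. This covers all geometric realizations worked out in~\cite{panti24}, since there the sets $R_j$ coincide. In general, however, $Z$ cannot be ignored.

\begin{example}\label{ex:counter}
Example~\ref{ex:farey} satisfies all hypotheses of~\cite[Theorem~6.3]{panti24}, with $\Pcal=\set a$ and $\Jcal=\set{b,c,d}$. We have
\[
R_0=B_c\m[K_1]=[-\infty,-1],\qquad R_1=K_1=[-\infty,0].
\]
So $R$ consists of all negative irrationals, and $\du F_R=\du F$ on $R$. Consider the cycle
\[
\Bigl(0,\frac{\sqrt{13}-3}{2}\Bigr)\xrightarrow{\ a\ }
\Bigl(0,\frac{\sqrt{13}-1}{6}\Bigr)\xrightarrow{\ b\ }
\Bigl(1,\frac{\sqrt{13}+1}{6}\Bigr)\xrightarrow{\ c\ }
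\Bigl(0,\frac{\sqrt{13}-3}{2}\Bigr).
\]
It consists of the two jumps $ab$ and $c$. Hence $\omega=(\sqrt{13}-3)/2$ has period $2$ under $F_{\jump}$, while $\omega'$ has period $3$ under $\du F_R$. The additional return occurs at $-(\sqrt{13}+1)/6\in Z$, which is visited at node $0$ but belongs to $R_1\setminus R_0$.
\end{example}

\begin{thebibliography}{9}

\bibitem{boca-merriman}
F.~P. Boca and C.~Merriman.
\newblock Coding of geodesics on some modular surfaces and applications to odd and even continued fractions.
\newblock \emph{Indag. Math.}, 29:1214--1234, 2018.

\bibitem{devolder}
J.~Devolder, M.~Latteux, I.~Litovsky, and L.~Staiger.
\newblock Codes and infinite words.
\newblock \emph{Acta Cybernet.}, 11(4):241--256, 1994.

\bibitem{galois}
\'E.~Galois.
\newblock D\'emonstration d'un th\'eor\`eme sur les fractions continues p\'eriodiques.
\newblock \emph{Ann. Math. Pures Appl.}, 19:294--301, 1828--29.

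\bibitem{kraaikamp-lopes}
C.~Kraaikamp and A.~Lopes.
\newblock The theta group and the continued fraction expansion with even partial quotients.
\newblock \emph{Geom. Dedicata}, 59:293--333, 1996.

\bibitem{panti18}
G.~Panti.
\newblock Slow continued fractions, transducers, and the Serret theorem.
\newblock \emph{J. Number Theory}, 185:121--143, 2018.

\bibitem{panti22}
G.~Panti.
\newblock Attractors of dual continued fractions.
\newblock \emph{J. Number Theory}, 240:50--73, 2022.

\bibitem{panti24}
G.~Panti.
\newblock Purely periodic continued fractions and graph-directed iterated function systems.
\newblock \emph{Ramanujan J.}, 65:447--475, 2024.
\newblock Statements are cited from the final author version, arXiv:2307.16658.

\bibitem{weber-seidl}
A.~Weber and H.~Seidl.
\newblock On the degree of ambiguity of finite automata.
\newblock \emph{Theoret. Comput. Sci.}, 88(2):325--349, 1991.

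\end{thebibliography}

\end{document}
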